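\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath}

\title{Zariski openness for the deformed Hermitian Yang--Mills equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ddc}{dd^c}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\arccot}{\operatorname{arccot}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\hG}{\widehat{\Gamma}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sY}{\mathcal{Y}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
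\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
In a smooth projective family of any dimension, the fibers on which the supercritical deformed Hermitian Yang--Mills equation is solvable form a Zariski open set. The same holds for K\"ahler families in the analytic Zariski topology.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro_section}

All varieties and manifolds in this article are complex. A \emph{subvariety} of a manifold is an irreducible compact analytic subset, and compact manifolds are connected. We put $\ddc=\frac{\sqrt{-1}}{\pi}\partial\bar\partial$. Our reference for currents is \cite{DemBook}.

Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $n\geq 2$ and let $\chi$ be a closed real $(1,1)$-form on $X$. The \emph{deformed Hermitian Yang--Mills equation} (dHYM equation, for short) of phase $\theta$ asks for a smooth function $\varphi$ with
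\begin{equation}\label{dhym}
\sum_{i=1}^n\arccot\lambda_i=\theta.
\end{equation}
Here $\lambda_1,\dots,\lambda_n$ are the eigenvalues of $\chi+\ddc\varphi$ with respect to $\omega$, and $\arccot$ takes values in $(0,\pi)$. We always assume that the phase is \emph{supercritical}, that is, $\theta\in(0,\pi)$. Solvability then depends only on $\theta$ and the classes $[\chi]$, $[\omega]$. Our main result is the following.

\begin{thm}[{see also Corollary \ref{analytic_cor}}]\label{mainthm}
Let $\sX\to S$ be a smooth projective morphism of algebraic varieties with connected fibers $X_t$ of dimension $n\geq 2$. Let $H$ and $L$ be $\R$-line bundles on $\sX$ with $H$ relatively ample, and let $\theta\in(0,\pi)$. Then the set of $t\in S$ such that \eqref{dhym} is solvable on $X_t$ for $[\omega]=c_1(H_t)$ and $[\chi]=c_1(L_t)$ is Zariski open in $S$.
\end{thm}

Corollary \ref{analytic_cor} is the version for K\"ahler families and transcendental classes.

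The equation \eqref{dhym} is the mirror of the special Lagrangian equation, and its analytic theory was developed in \cite{JY, CJY}. Its solvability is expected to be an algebraic stability condition, closely related to Bridgeland stability \cite{CJY, CY}. A basic requirement on such a condition, and the first step toward algebraic moduli spaces, is Zariski openness in families (cf.\ \cite{BLMNPS}). The implicit function theorem gives openness in the Euclidean topology. After the work of G.~Chen \cite{Chen}, Datar--Pingali \cite{DaPi} and Song \cite{Song}, a numerical criterion for \eqref{dhym} was proved by Chu, Lee and Takahashi \cite{CLT}. That criterion involves all subvarieties of $X$. Hence it shows only that the locus where \eqref{dhym} has no solution is a \emph{countable} union of closed subvarieties. Even over an affine curve, these two facts leave room for an infinite discrete set of bad fibers.

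For $n=2$, Theorem \ref{mainthm} reduces to the openness of ampleness, since \eqref{dhym} becomes a Monge--Amp\`ere equation \cite{JY}; the destabilizing curves were studied in \cite{KSD}. For the $J$-equation, which is a limit of \eqref{dhym}, finiteness results for optimally destabilizing subvarieties of a fixed manifold were obtained in \cite{FZ, SSD, Liu}, and openness in algebraic families was considered in \cite{Hattori}. As far as we know, the problem was open for \eqref{dhym} in every dimension $n\geq 3$.

The proof follows the induction on subvarieties of \cite{DP, Chen, Song, CLT}. The new point is that each step is made with constants which stay bounded when the manifold and its subvarieties degenerate. Set
\[
P_k(\chi,\omega):=\re(\chi+\sqrt{-1}\omega)^k-\cot\theta\cdot\im(\chi+\sqrt{-1}\omega)^k.
\]
In the first step we decrease the class $[\chi]$ by a definite amount, at the price of allowing singularities. The amount is given by intersection numbers alone.

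\begin{proposition}[{=Proposition \ref{morse_prop}}]
Let $(Y,\eta)$ be a compact K\"ahler manifold of dimension $1\leq k\leq n$, and let $\xi\in\Gamma_k(\eta)$ be a closed form with $\int_YP_k(\xi,\eta)\geq 0$. Set
\[
\delta:=\frac{\int_Y\left(P_k(\xi,\eta)+b_k\eta^k\right)}{k\int_YP_{k-1}(\xi,\eta)\wedge\eta}.
\]
Then some current $\xi+(a-\delta)\eta+\ddc\varphi$ lies weakly in $\Gamma_k(\eta)+a\eta$. $($The sets $\Gamma_k$ and the constants $a$, $b_k$ depend only on $n$ and $\theta$; see \S\ref{pre_section}--\ref{weak_section}.$)$
\end{proposition}

In the second step we remove the singularities outside subvarieties of bounded volume. The curvature of a degenerating family is unbounded, but its smooth fibers still carry coordinate systems which are uniform enough for regularization (Lemma \ref{uniform_lem}). Together, the two steps show that only subvarieties of bounded volume need to be tested. For a $k$-dimensional subvariety $V$, we set
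\[
\vol(V):=\int_V\omega^k,\qquad p_V(s):=\int_VP_k(\chi+s\omega,\omega).
\]
Points have volume $1$. For $D\in(0,\infty]$, we say that $X$ \emph{satisfies} $(\mathrm{N}_D)$ if
\begin{itemize}
\item $p_X(0)=0$ and $p_X(s)>0$ for all $s>0$, and
\item $p_V(s)>0$ for all $s\geq 0$ and all subvarieties $V\subsetneq X$ with $\vol(V)\leq D$.
\end{itemize}

\begin{thm}[{=Theorem \ref{test_thm}}]\label{test_intro_thm}
Let $(M,\omega)$ be a K\"ahler manifold, $\chi$ a closed real $(1,1)$-form on $M$ and $K\subset M$ a compact set. Fix $n\geq 2$, $\theta\in(0,\pi)$ and $v>0$. Then there exist $D,\delta\in\R_{>0}$ such that, for every $n$-dimensional compact submanifold $X\subset K$ with $\vol(X)\leq v$, the following are equivalent:
\begin{enumerate}
\item the equation \eqref{dhym} is solvable on $X$;
\item $X$ satisfies $(\mathrm{N}_D)$;
\item $X$ satisfies $(\mathrm{N}_\infty)$, and $p_V(0)\geq\delta^{\dim V}\vol(V)$ for every subvariety $V\subsetneq X$.
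\end{enumerate}
\end{thm}

The equivalence of (1) with $(\mathrm{N}_\infty)$ is the criterion of \cite{CLT}, which we do not use. Our only input on the dHYM equation itself is Chen's existence theorem for a twisted equation (Theorem \ref{chen_thm}).

Section \ref{pre_section} collects the linear algebra and the known results that we need. The first step is carried out in Section \ref{weak_section}. In Section \ref{model_section} we resolve subvarieties of bounded volume with uniform constants, and in Section \ref{glue_section} we regularize currents on these resolutions. Theorems \ref{test_intro_thm} and \ref{mainthm} are proved in Section \ref{perturb_section}.

\section{Preliminaries}\label{pre_section}

We fix $n\geq 2$ and $\theta\in(0,\pi)$, and we set
\[
\vartheta:=\frac{\pi-\theta}{5},\qquad \Theta:=\theta+\vartheta,\qquad a:=|\cot\Theta|.
\]

\subsection{Convex sets of $(1,1)$-forms}

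Let $\eta$ be a positive $(1,1)$-form and $\xi$ a real $(1,1)$-form on a $k$-dimensional vector space. Let $\lambda_i$ be the eigenvalues of $\xi$ with respect to $\eta$, and write $\theta_i:=\arccot\lambda_i$ and $Q:=\sum_i\theta_i$. Since $\lambda_i+\sqrt{-1}=e^{\sqrt{-1}\theta_i}/\sin\theta_i$, we have
\begin{equation}\label{angle_eq}
P_k(\xi,\eta)=\frac{\sin(\theta-Q)}{\sin\theta\cdot\prod_i\sin\theta_i}\,\eta^k.
\end{equation}

\begin{definition}
For $1\leq k\leq n$, we set
\begin{align*}
G_k(\eta)&:=\{\xi\mid Q<\Theta\text{ and }Q-\theta_i<\theta\text{ for all }i\},\\
\Gamma_k(\eta)&:=\begin{cases}\{\xi\mid Q<\theta\}&\text{if }k<n,\\ G_n(\eta)&\text{if }k=n,\end{cases}\\
\hG_k(\eta)&:=\Gamma_k(\eta)+a\eta.
\end{align*}
For forms on a manifold, membership in these sets is meant pointwise.
\end{definition}

Note that $\Gamma_k(\eta)\subset G_k(\eta)$.

\begin{lemma}\label{cone_lem}
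\begin{enumerate}
\item\label{cone1} The three sets above are open, convex and stable under adding semipositive forms. They contain $R\eta$ for $R\gg 0$.
\item\label{cone2} The elements of $\hG_k(\eta)$ are positive. If $0<\eta'\leq\eta$, then $\hG_k(\eta)\subset\hG_k(\eta')$.
\item\label{cone3} If $\xi\in G_k(\eta)$ and $0\leq j<k$, then $P_j(\xi,\eta)$ is a strictly positive $(j,j)$-form.
\item\label{cone4} Let $\xi$ lie on the boundary of $\Gamma_k(\eta)$. Then $P_k(\xi,\eta)=0$ if $k<n$, and $P_n(\xi,\eta)\leq-\sin\vartheta\cdot\eta^n$ if $k=n$.
\item\label{cone5} Let $F$ be a subspace of dimension $1\leq k<n$ of an $n$-dimensional space. If $\xi\in\Gamma_n(\eta)$, then $\xi|_F\in\Gamma_k(\eta|_F)$. Conversely, if $\xi|_F\in\Gamma_k(\eta|_F)$ and $\kappa\geq 0$ has kernel $F$, then $\xi+C\kappa\in\Gamma_n(\eta)$ for $C\gg 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $c<\pi$, the set $\{\lambda\in\R^j\mid\sum_i\arccot\lambda_i<c\}$ is convex (\cite{Yuan}, see also \cite[\S 5]{Chen}). A symmetric convex set of eigenvalues defines a convex set of Hermitian forms. The rest of \eqref{cone1} and \eqref{cone2} follows from the min-max principle and the inequalities $\lambda_i>\cot\Theta$.

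In a basis which diagonalizes $\xi$ and $\eta$, the form $P_j(\xi,\eta)$ is diagonal, and its coefficients are given by \eqref{angle_eq} applied to $j$ of the angles. This gives \eqref{cone3}.

The case $k<n$ of \eqref{cone4} is clear from \eqref{angle_eq}. Let $k=n$. If $Q=\Theta$, then the fraction in \eqref{angle_eq} is at most $-\sin\vartheta$. If $Q-\theta_i=\theta$, then it is at most $-1$.

In \eqref{cone5}, the eigenvalues of $\xi|_F$, in increasing order, dominate the $k$ smallest eigenvalues of $\xi$. As $C\to\infty$, exactly $n-k$ eigenvalues of $\xi+C\kappa$ tend to $+\infty$, and the others tend to those of $\xi|_F$.
\end{proof}

\subsection{The twisted equation}

\begin{thm}[{\cite[Proposition 5.5]{Chen}}]\label{chen_thm}
Let $m\geq 4$ and $0<\theta'<\Theta'<\pi$. Define $P'_m$ and $G'_m$ like $P_m$ and $G_m$, with $(\theta',\Theta')$ in place of $(\theta,\Theta)$. There exists $b'>0$, depending only on $m,\theta',\Theta'$, with the following property. Let $(Y,\eta)$ be an $m$-dimensional compact K\"ahler manifold, $\xi\in G'_m(\eta)$ a closed form, and $f>-b'$ a smooth function with $\int_Yf\eta^m=\int_YP'_m(\xi,\eta)\geq 0$. Then there is a smooth function $\varphi$ such that $\xi+\ddc\varphi\in G'_m(\eta)$ and $P'_m(\xi+\ddc\varphi,\eta)=f\eta^m$.
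\end{thm}

We need this in low dimensions as well.

\begin{corollary}\label{chen_cor}
There exists $b\in(0,\sin\vartheta]$, depending only on $n$ and $\theta$, with the following property. Let $(Y,\eta)$ be a compact K\"ahler manifold of dimension $1\leq k\leq n$, $\xi\in G_k(\eta)$ a closed form, and $f>-b$ a smooth function with $\int_Yf\eta^k=\int_YP_k(\xi,\eta)\geq 0$. Then some $\xi'=\xi+\ddc\varphi\in G_k(\eta)$ satisfies $P_k(\xi',\eta)=f\eta^k$.
\end{corollary}

\begin{proof}
Let $(A,\eta_A)$ be a flat $3$-dimensional complex torus. On $Y\times A$, consider $\tilde\eta:=\eta+\eta_A$ and $\tilde\xi:=\xi+\cot\vartheta\cdot\eta_A$. Put $\theta':=\theta+3\vartheta$ and $\Theta':=\theta+4\vartheta<\pi$. Then $\tilde\xi\in G'_{k+3}(\tilde\eta)$ is equivalent to $\xi\in G_k(\eta)$. By \eqref{angle_eq},
\[
\frac{P'_{k+3}(\tilde\xi,\tilde\eta)}{\tilde\eta^{k+3}}=\frac{\sin\theta}{\sin\theta'\sin^3\vartheta}\cdot\frac{P_k(\xi,\eta)}{\eta^k}.
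\]
Thus, for a suitable $b$, Theorem \ref{chen_thm} solves the corresponding equation on $Y\times A$. As in Lemma \ref{cone_lem} \eqref{cone1} and \eqref{cone3}, that equation is elliptic on the convex set $G'_{k+3}(\tilde\eta)$. By the strong maximum principle, the solution with mean value zero is unique. Hence it is invariant under the translations of $A$, and it descends to $Y$.
\end{proof}

We fix such a $b$, and we set $b_n:=b$ and $b_k:=0$ for $k<n$.

\subsection{Cycles}

For a complex manifold $M$, let $\sC_k(M)$ be the Barlet space of nonzero effective compact $k$-cycles. It is a reduced complex space. The following facts go back to Bishop, Barlet, Fujiki and Lieberman.

\begin{thm}[{see \cite{BM, Fujiki}}]\label{cycle_thm}
Let $(M,\omega)$ be a K\"ahler manifold.
\begin{enumerate}
\item The cycles of volume at most $v$ which are supported in a given compact set form a compact subset of $\sC_k(M)$.
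\item The integral of a closed $2k$-form is a locally constant function on $\sC_k(M)$.
\item For a holomorphic map $\pi\colon M\to S$, the pairs $(t,V)$ with $V$ supported in $\pi^{-1}(t)$ form a closed analytic subset of $S\times\sC_k(M)$.
\end{enumerate}
\end{thm}

\section{Weak subsolutions}\label{weak_section}

In this section, $(Y,\eta)$ is a compact K\"ahler manifold of dimension $1\leq k\leq n$.

\begin{definition}[{cf.\ \cite[\S 3]{Chen}}]\label{weak_dfn}
A real $(1,1)$-current $T$ on $Y$ \emph{lies weakly in} $\hG_k(\eta)$ if the following holds. Take a coordinate chart, a smooth probability density $\varrho$ with compact support in it, and a positive form $\eta_0$ with constant coefficients such that $\eta_0\leq\eta$ on the support of $\varrho$. Then the form obtained by averaging the coefficients of $T$ against $\varrho$ belongs to the closure of $\hG_k(\eta_0)$.
\end{definition}

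Such a current is positive. The property is preserved when a semipositive form is added to $T$.

The next proof combines Lamari's duality argument \cite{Lamari} with the Cauchy--Schwarz argument which Popovici \cite{Popovici}, following Chiose and Xiao, used for the Monge--Amp\`ere equation.

\begin{proposition}\label{morse_prop}
Let $\xi\in\Gamma_k(\eta)$ be a closed form with $\int_YP_k(\xi,\eta)\geq 0$. Set
\[
\delta:=\frac{\int_Y\left(P_k(\xi,\eta)+b_k\eta^k\right)}{k\int_YP_{k-1}(\xi,\eta)\wedge\eta}.
\]
Then there is a quasi-plurisubharmonic function $\varphi$ such that $\xi+(a-\delta)\eta+\ddc\varphi$ lies weakly in $\hG_k(\eta)$.
\end{proposition}

\begin{proof}
The numerator and the denominator of $\delta$ are positive. For a semipositive $(k-1,k-1)$-form $\Omega$, define the top degree form
\[
\sigma_\eta(\Omega):=\inf\{\xi_1\wedge\Omega\mid\xi_1\in\hG_k(\eta)\}\geq 0
\]
pointwise. It is concave and positively homogeneous in $\Omega$. In the space of smooth real $(k-1,k-1)$-forms with the sup norm, let $\sP$ be the open cone of strictly positive forms and let $\sG$ be the subspace of $\ddc$-closed forms. We first show that
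\begin{equation}\label{dual_eq}
\ell(\Omega):=\int_Y(\xi+(a-\delta)\eta)\wedge\Omega\geq\int_Y\sigma_\eta(\Omega)\qquad(\Omega\in\sP\cap\sG).
\end{equation}

Write $\eta\wedge\Omega=h\eta^k$, so that $h>0$. After scaling $\Omega$, we have $\int_Yh\eta^k=\int_Y(P_k(\xi,\eta)+b_k\eta^k)$. By Corollary \ref{chen_cor}, there is a form $\xi'\in G_k(\eta)$ in the class of $\xi$ with
\[
P_k(\xi',\eta)=(h-b_k)\eta^k.
\]
We have $\xi'\in\Gamma_k(\eta)$; for $k<n$ this follows from $h>0$ and \eqref{angle_eq}. Write $kP_{k-1}(\xi',\eta)\wedge\eta=g\eta^k$, so that $g>0$.

Fix a point of $Y$. Let $s_1>0$ be the value of $s$ at which $\xi'-s\eta$ leaves $\Gamma_k(\eta)$, and consider
\[
u(s):=\frac{P_k(\xi'-s\eta,\eta)}{\eta^k}+b_k.
\]
We have $u(0)=h$ and $u'(0)=-g$. For $k\geq 2$ we have $u''(s)\eta^k=k(k-1)P_{k-2}(\xi'-s\eta,\eta)\wedge\eta^2$, and for $k=1$ the function $u$ is affine. By Lemma \ref{cone_lem} \eqref{cone3} and \eqref{cone4}, the function $u$ is convex on $[0,s_1]$ and $u(s_1)\leq 0$. Hence $s_1\geq h/g$. Therefore
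\[
(\xi'+a\eta)\wedge\Omega-\sigma_\eta(\Omega)\geq\frac{h}{g}\,\eta\wedge\Omega=\frac{h^2}{g}\eta^k.
\]
By the Cauchy--Schwarz inequality,
\[
\int_Y\frac{h^2}{g}\eta^k\geq\frac{\left(\int_Yh\eta^k\right)^2}{\int_Yg\eta^k}=\delta\int_Y\eta\wedge\Omega.
\]
Since $\int_Y\xi'\wedge\Omega=\int_Y\xi\wedge\Omega$, we obtain \eqref{dual_eq}.

The function $\Omega\mapsto\int_Y\sigma_\eta(\Omega)$ is concave and nonnegative on $\sP$, hence continuous. By \eqref{dual_eq}, the graph of $\ell|_{\sG}$ does not meet the open convex set
\[
\Bigl\{(\Omega,c)\in\sP\times\R\Bigm| c<\int_Y\sigma_\eta(\Omega)\Bigr\}.
\]
By the Hahn--Banach theorem, some closed hyperplane contains the graph and misses this set. The hyperplane is not vertical, because $\eta^{k-1}\in\sP\cap\sG$. So it is the graph of a current $T$ with $T=\ell$ on $\sG$ and $T(\Omega)\geq\int_Y\sigma_\eta(\Omega)$ on $\sP$. The current $T-\xi-(a-\delta)\eta$ annihilates $\sG$. By the duality between Bott--Chern and Aeppli cohomology, it equals $\ddc\varphi$ for a distribution $\varphi$. As $T\geq 0$, we can take $\varphi$ to be quasi-plurisubharmonic.

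Finally, take $\varrho$ and $\eta_0$ as in Definition \ref{weak_dfn}, and let $\Omega_0$ be a semipositive form with constant coefficients. By Lemma \ref{cone_lem} \eqref{cone2}, we have $\sigma_\eta(\varrho\Omega_0+\varepsilon\eta^{k-1})\geq\varrho\,\sigma_{\eta_0}(\Omega_0)$ for $\varepsilon>0$. Letting $\varepsilon\to 0$, we see that the average $T_\varrho$ satisfies $T_\varrho\wedge\Omega_0\geq\sigma_{\eta_0}(\Omega_0)$. By Lemma \ref{cone_lem} \eqref{cone1}, these inequalities cut out the closure of $\hG_k(\eta_0)$.
\end{proof}

\section{Bounded families of resolutions}\label{model_section}

From now on, $(M,\omega)$ is a K\"ahler manifold and $K\subset M$ is a compact set.

\begin{definition}\label{model_dfn}
Let $k\geq 1$. A \emph{model} of dimension $k$ consists of
\begin{itemize}
\item a K\"ahler manifold $(\sY,\gamma)$ of pure dimension $k+d$ and a holomorphic map $\mu\colon\sY\to M$,
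\item a proper holomorphic map $g\colon\sY\to B$ to a ball $B\subset\C^d$, where $d\geq 0$, and a compact set $B_0\subset B$,
\item a reduced divisor $\sE\subset\sY$ and a smooth function $\psi$ on $\sY\setminus\sE$ which tends to $-\infty$ along $\sE$.
\end{itemize}
Let $Y$ be the fiber of $g$ over a point of $B_0$ and set $E:=\sE\cap Y$. We call $Y$ a \emph{good fiber} if $g$ is a submersion along $Y$, the fiber $Y$ is connected, $E\neq Y$, the map $\mu$ embeds $Y\setminus E$ into $M\setminus\mu(E)$, and
\begin{equation}\label{psi_eq}
\gamma=\mu^*\omega+\ddc\psi\quad\text{on }Y\setminus E.
\end{equation}
\end{definition}

Good fibers may accumulate to singular fibers. They all lie, however, in the compact set $g^{-1}(B_0)$.

\begin{lemma}\label{model_lem}
For $k\geq 1$ and $v>0$, there are finitely many models such that every $k$-dimensional subvariety $W\subset K$ with $\vol(W)\leq v$ is the image $\mu(Y)$ of a good fiber of one of them.
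\end{lemma}

\begin{proof}
By Theorem \ref{cycle_thm}, it suffices to treat the reduced irreducible members $W_\tau$, $\tau\in B_0$, of an analytic family of compact $k$-cycles over a reduced complex space $B$, where $B_0\subset B$ is compact. We use induction on $d=\dim B$. After resolving $B$ near $B_0$ and taking a finite cover, we may assume that $B$ is a ball. We will shrink $B$ around $B_0$ without mention.

The support $\sW\subset B\times M$ of the family has pure dimension $k+d$ and is proper over $B$. Take a resolution $\varpi\colon\sY\to\sW$ which is a finite composition of blowups, is an isomorphism outside $\Sing\sW$, and is such that $\sE:=\varpi^{-1}(\Sing\sW)$ is a divisor. Let $g$ and $\mu$ be the two components of $\varpi$. There is an effective divisor with support $\sE$ whose negative is $\varpi$-ample. Let $\psi$ be a small positive multiple of the logarithm of the norm of its canonical section, for a suitable metric. If $\omega_B$ is the Euclidean form, then $g^*\omega_B+\mu^*\omega+\ddc\psi$ extends from $\sY\setminus\sE$ to a K\"ahler form $\gamma$ on $\sY$.

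Let $B'\subset B$ consist of the critical values of $g$ and of the points $\tau$ with $\dim(\sE\cap g^{-1}(\tau))\geq k$. It is a proper closed analytic subset by the theorems of Remmert and Sard. Suppose that $\tau\in B_0\setminus B'$ and that $W_\tau$ is irreducible. Then $g^{-1}(\tau)\setminus\sE$ is dense in $g^{-1}(\tau)$ and is isomorphic to the connected set $W_\tau\setminus\Sing\sW$. Thus $g^{-1}(\tau)$ is a good fiber with image $W_\tau$. The induction hypothesis applies to $B'\cap B_0\subset B'$.
\end{proof}

\begin{lemma}\label{uniform_lem}
For each model there is a constant $C\geq 1$ such that every good fiber $Y$ has the following properties.
\begin{enumerate}
\item\label{uniform1} The $\gamma$-volumes of $Y$ and $E$ are at most $C$. For every subvariety $Z\subset Y$, we have $\vol(\mu(Z))\leq C\vol_\gamma(Z)$.
\item\label{uniform2} The tangent bundle $T_Y$ has a Hermitian metric whose curvature is at least $-C\gamma\otimes\mathrm{id}$ in the sense of Griffiths.
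\item\label{uniform3} There is a finite open cover $Y=\bigcup_iY_i$, together with local biholomorphisms $z_i$ to $\C^k$ and smooth functions $h_i$, both defined near $\overline{Y}_i$, such that
\[
C^{-1}\gamma\leq\ddc|z_i|^2\leq C\gamma,\qquad\ddc h_i\geq-C\gamma\qquad\text{on }\overline{Y}_i.
\]
Moreover, each $y\in\partial Y_i$ belongs to some $Y_j$ with $h_j(y)\geq h_i(y)+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{uniform1} The volume of the fibers is constant over the connected set of regular values. The volume of $E$ is at most $\int_Yc_1(\sO_{\sY}(\sE))\wedge\gamma^{k-1}$, which is constant as well. Let $l:=\dim\mu(Z)$ and let $F$ be a general fiber of $Z\to\mu(Z)$. Then
\[
\vol(\mu(Z))\cdot\vol_\gamma(F)=\int_Z\mu^*\omega^l\wedge\gamma^{\dim Z-l}.
\]
On the compact set $g^{-1}(B_0)$, the form $\mu^*\omega$ is bounded by a multiple of $\gamma$. By Lelong's inequality in coordinate balls of $\sY$, the number $\vol_\gamma(F)$ has a uniform positive lower bound.

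\eqref{uniform2} The normal bundle of $Y$ is trivial. Hence $T_Y\simeq\Omega_Y^{k-1}\otimes K_Y^{-1}$ is a quotient of the restriction of $\Omega_{\sY}^{k-1}\otimes K_{\sY}^{-1}$. Fix a metric on the latter bundle and give $T_Y$ the quotient metric. Curvature increases under quotients.

\eqref{uniform3} Choose finitely many charts $x^\alpha$ of $\sY$, with image the ball of radius $3$, such that the sets $\{|x^\alpha|<1\}$ cover $g^{-1}(B_0)$. Set $\Xi:=g^*(d\tau_1\wedge\dots\wedge d\tau_d)$ and $h:=\log|\Xi|_\gamma$. The function $h$ is finite on $Y$. For $i=(\alpha,I)$, where $I\subset\{1,\dots,k+d\}$ has $k$ elements, let $z_i:=(x^\alpha_l)_{l\in I}$, and define the holomorphic function $J_i$ by
\[
dx^\alpha_I\wedge\Xi=J_i\,dx^\alpha_1\wedge\dots\wedge dx^\alpha_{k+d}.
\]
On $Y\cap\{|x^\alpha|\leq 2\}$, the ratio $|J_i|/|\Xi|_\gamma$ is uniformly comparable to the norm of $dx^\alpha_I|_Y$. Hence there is $C_0>0$, independent of $Y$, such that
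\[
-C_0\leq\max_I\log|J_{(\alpha,I)}|-h\leq C_0
\]
on this set. Put $C_1:=C_0+1$ and
\begin{align*}
h_i&:=\log|J_i|-C_1|x^\alpha|^2,\\
Y_i&:=\{y\in Y\mid |x^\alpha(y)|<2,\ h_i(y)>h(y)-C_0-C_1-1\}.
\end{align*}
Where $|x^\alpha|=2$, we have $h_i\leq h+C_0-4C_1<h-C_0-C_1-1$. So $h_i=h-C_0-C_1-1$ on $\partial Y_i$. On the other hand, each $y\in Y$ belongs to some $Y_j$ with $h_j(y)\geq h(y)-C_0-C_1$. This gives the last assertion.

On $\overline{Y}_i$, the differential of $z_i|_Y$ is uniformly bounded, and the norm of its determinant has a uniform positive lower bound. Also $\ddc h_i=-C_1\ddc|x^\alpha|^2$ there. This gives the required inequalities.
\end{proof}

For a quasi-plurisubharmonic function $\varphi$ and $c>0$, let $E_c(\varphi)$ be the set of points where the Lelong number $\nu(\varphi,\cdot)$ is at least $c$. It is a proper analytic subset by Siu's theorem. The next lemma is a variant of the self-intersection inequality of \cite{Dem92}.

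\begin{lemma}\label{lelong_lem}
Fix a model and numbers $A,c>0$. There exists $v'>0$ with the following property. If $Y$ is a good fiber and $A\gamma+\ddc\varphi\geq 0$ on $Y$, then $E_c(\varphi)$ is contained in a finite union of subvarieties $Z\subsetneq Y$ with $\vol_\gamma(Z)\leq v'$.
\end{lemma}

\begin{proof}
Set $c_j:=jc/(k+1)$ for $1\leq j\leq k+1$, and take $y\in E_c(\varphi)$. The codimension of $E_{c_j}(\varphi)$ at $y$ is nondecreasing in $j$ and lies in $\{1,\dots,k\}$. So it takes the same value $p$ for two indices $j$ and $j+1$. Let $Z$ be a component of $E_{c_{j+1}}(\varphi)$ of codimension $p$ through $y$. Only finitely many $Z$ arise in this way, so it suffices to bound $\vol_\gamma(Z)$.

Put $A':=A+cC+1$. By Lemma \ref{uniform_lem} \eqref{uniform2}, Demailly's regularization theorem \cite[Theorem 1.1]{Dem92} gives a function $\varphi'$, smooth outside $E_{c_j}(\varphi)$, such that
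\[
T:=A'\gamma+\ddc\varphi'\geq 0,\qquad\nu(\varphi',\cdot)=\max\{\nu(\varphi,\cdot)-c_j,0\}.
\]
Let $Y'\ni y$ be the complement of the components of $E_{c_j}(\varphi)$ of codimension less than $p$. On $Y'$, the current $T^p$ is well defined, and it is the limit of $(A'\gamma+\ddc\max\{\varphi',-l\})^p$ as $l\to\infty$ by \cite[Chapter III, \S 4]{DemBook}. Hence $\int_{Y'}T^p\wedge\gamma^{k-p}\leq(A')^p\vol_\gamma(Y)$. The Lelong numbers of $T^p$ along $Z\cap Y'$ are at least $c_1^p$, so that $T^p\geq c_1^p[Z]$ on $Y'$ by \cite[Chapter III, \S 7--8]{DemBook}. Therefore $\vol_\gamma(Z)\leq(A'/c_1)^pC$.
\end{proof}

\section{Gluing subsolutions}\label{glue_section}

We will use regularized maxima \cite[Chapter I, \S 5.E]{DemBook}. If $w$ is a regularized maximum of smooth functions $w_i$, then $\ddc w$ is a convex combination of the forms $\ddc w_i$ plus a semipositive form. By Lemma \ref{cone_lem} \eqref{cone1}, conditions of the form $\xi+\ddc w_i\in\Gamma_k$ or $\hG_k$ pass to $w$. The $w_i$ may be defined on the closures of different open sets, provided that each $w_i$ is exceeded, at every boundary point of its domain and by a fixed positive amount, by a function whose open domain contains that point.

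The next proof follows the gluing method of B\l ocki--Ko\l odziej \cite{BK} and Chen \cite{Chen}. What matters for us is that the threshold $c$ does not depend on $Y$ or $\eta$.

\begin{proposition}\label{glue_prop}
Fix a model of dimension $k\leq n$ and a number $\delta>0$. There exists $c>0$ with the following property. Let $Y$ be a good fiber, let $\eta\geq\mu^*\omega$ be a K\"ahler form on $Y$, and let $\xi$ be a closed real $(1,1)$-form on $Y$. Assume that
\begin{enumerate}
\item $\xi+\delta\gamma+\ddc\varphi$ lies weakly in $\hG_k(\eta)$, and
\item $u$ is a smooth function on an open set $U\supset E\cup E_c(\varphi)$ such that $\xi+2\delta\mu^*\omega+\ddc u\in\hG_k(\mu^*\omega)$ on $U\setminus E$.
\end{enumerate}
Then there is a smooth function $w$ on $Y$ such that $w-u$ is constant near $E$ and $\xi+2\delta\mu^*\omega+\ddc w\in\hG_k(\mu^*\omega)$ on $Y\setminus E$.
\end{proposition}

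\begin{proof}
Take $C$, $Y_i$, $z_i$, $h_i$ from Lemma \ref{uniform_lem}, and set $\varepsilon:=\delta/(2C)$ and $\Lambda:=2C$. By the Poisson formula, there is a constant $H_k$ with the following property. If $f\leq 0$ is subharmonic near a closed ball of radius $t$ in $\C^k$, then its mean over the boundary sphere is at least $H_k$ times its supremum over the concentric ball of radius $t/2$. We set
\[
c:=\frac{\varepsilon}{16H_k\log(4\Lambda^2)}.
\]
Below, $r>0$ tends to $0$. The terms $O(1)$ and $o(1)$ are uniform in the point of $Y$, but they may depend on all the other data.

For $y\in\overline{Y}_i$ and $t$ at most some $r_0>0$, let $B_i(y,t)\subset Y$ be the ball of radius $t$ around $y$ in the coordinates $z_i$. For $y\in\overline{Y}_i\cap\overline{Y}_j$ and small $t$, we have $B_i(y,t/\Lambda)\subset B_j(y,t)$. Fix a smooth radial probability density on $\C^k$ supported in $\{1/2\leq|z|\leq 1\}$. Let $\varphi_{i,r}$ be the convolution of $\varphi$ with this density at scale $r$ in the coordinates $z_i$. It is smooth near $\overline{Y}_i$. Choose an open set $U'$ with $E\cup E_c(\varphi)\subset U'\Subset U$, and define
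\[
w_0:=u+2c\log r\ \text{ on }\overline{U'},\qquad w_i:=\varphi_{i,r}+\varepsilon h_i+2\delta\psi\ \text{ on }\overline{Y}_i,
\]
where $w_i=-\infty$ on $E$. We will take for $w$ the regularized maximum of these functions.

\smallskip
\noindent\emph{Step 1: positivity.} Let $y\in\overline{Y}_i$. For a suitable $t=o(1)$ with $t>0$, the constant form $(1-t)\eta(y)$ is at most $\eta$ on $B_i(y,r)$. By (1), the value at $y$ of
\[
\xi+\delta\gamma+\ddc\varphi_{i,r}+o(1)
\]
lies in the closure of $(1-t)\hG_k(\eta)$. Fix $R$ with $R\eta\in\hG_k(\eta)$. By convexity, adding $tR\eta$ gives an element of $\hG_k(\eta)$. Hence $\xi+\frac{3}{2}\delta\gamma+\ddc\varphi_{i,r}\in\hG_k(\eta)$ for small $r$. Outside $E$, the identity \eqref{psi_eq} gives
\[
\xi+2\delta\mu^*\omega+\ddc w_i\geq\xi+\tfrac{3}{2}\delta\gamma+\ddc\varphi_{i,r}.
\]
By Lemma \ref{cone_lem} \eqref{cone1} and \eqref{cone2}, the left hand side belongs to $\hG_k(\mu^*\omega)$.

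\smallskip
\noindent\emph{Step 2: the boundary of $U'$.} Let $y_0\in Y\setminus U'$ and choose $j$ with $y_0\in Y_j$. Add a smooth function to make $\varphi$ plurisubharmonic near $y_0$. Then $\varphi_{j,t}(y)$ is convex in $\log t$ and continuous in $y$, and at $y=y_0$ its slope tends to $\nu(\varphi,y_0)<c$ as $t\to 0$. So the slope on some fixed interval $[t_1/2,t_1]$ is less than $c$ for all $y$ near $y_0$. It follows that $\varphi_{j,r}\geq c\log r-O(1)$ near $y_0$. The set $Y\setminus U'$ is compact and $\psi$ is bounded on it. Thus every $y\in Y\setminus U'$ belongs to some $Y_j$ with
\[
w_j(y)\geq c\log r-O(1).
\]
In particular, at each point of $\partial U'$, some $w_j$ exceeds $w_0$ by more than $1$ if $r$ is small. Moreover, every point of $Y$ lies in the open domain of one of our functions whose value there is at least $2c\log r-O(1)$.

\smallskip
\noindent\emph{Step 3: the boundary of $Y_i$.} Let $y\in\partial Y_i$. If $y\in E$ or $\varphi_{i,r}(y)<3c\log r$, then $w_i(y)\leq 3c\log r+O(1)$. By Step 2, another function exceeds $w_i$ at $y$ by more than $1$.

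Assume that $y\notin E$ and $\varphi_{i,r}(y)\geq 3c\log r$. Choose $j$ with $y\in Y_j$ and $h_j(y)\geq h_i(y)+1$. We add a fixed multiple of $|z_i-z_i(y)|^2$ to make $\varphi$ plurisubharmonic on $B_i(y,r_0)$. This increases $\varphi_{i,r}(y)$ and $\varphi_{j,r}(y)$ by $o(1)$ only. The function $m(t):=\sup_{B_i(y,t)}\varphi$ is convex in $\log t$. We have $m(r)\geq 3c\log r$ and $m(r_0)\leq O(1)$. So, if $r$ is small, the slope of $m$ is at most $4c$ for $t\leq r$, and
\[
m\left(\frac{r}{4\Lambda^2}\right)-m(r)\geq-4c\log(4\Lambda^2).
\]
The function $\varphi-m(r)$ is nonpositive on $B_j(y,r/\Lambda)$, and the ball $B_j(y,r/(4\Lambda))$ contains $B_i(y,r/(4\Lambda^2))$. By the choice of $H_k$,
\[
\varphi_{j,r}(y)\geq\varphi_{j,r/\Lambda}(y)\geq m(r)-4cH_k\log(4\Lambda^2)\geq\varphi_{i,r}(y)-\frac{\varepsilon}{4}.
\]
Therefore $w_j(y)-w_i(y)\geq\varepsilon-\varepsilon/4-o(1)\geq\varepsilon/2$.

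\smallskip
Fix a small $r$. By Steps 2 and 3, the regularized maximum $w$ is well defined. It equals $w_0$ near $E$, since $\psi$ tends to $-\infty$ there. So $w$ is smooth on $Y$. The required positivity follows from (2) and Step 1.
\end{proof}

We also need two extension properties, in which no uniformity is required. They are the analogues of the steps in the proof of \cite[Proposition 3.3]{DP}.

\begin{definition}\label{positive_dfn}
Let $\chi$ be a closed real $(1,1)$-form on $M$, and set $\chi_s:=\chi+s\omega$ for $s\in\R$. Let $X\subset M$ be an $n$-dimensional compact submanifold. A closed analytic subset $A\subset X$ is \emph{$s$-positive} if there is a smooth function $u$ on a neighborhood of $A$ in $X$ with $\chi_s+\ddc u\in\Gamma_n(\omega)$.
\end{definition}

An $s$-positive set is $s'$-positive for all $s'\geq s$. A point is $s$-positive for every $s$.

\begin{lemma}\label{extend_lem}
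\begin{enumerate}
\item\label{extend1} A finite union of $s$-positive sets is $s$-positive.
\item\label{extend2} Let $W\subset X$ be a subvariety of dimension $k\geq 1$, and let $A\subset W$ be a closed set containing $\Sing W$. Let $w$ be a smooth function on $X$. If $\chi_s+\ddc w$ belongs to $\Gamma_n(\omega)$ near $A$ and its restriction to $W\setminus A$ belongs to $\Gamma_k(\omega)$, then $W$ is $s$-positive.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{extend1} Let $A_1,A_2\subsetneq X$ be $s$-positive. Choose open sets $U_l\supset A_l$ and functions $u_l$ as in Definition \ref{positive_dfn}, defined near $\overline{U}_l$. By \cite[Lemma 2.1]{DP}, there is a quasi-plurisubharmonic function $\rho$ on $X$ which is smooth outside $A_1$ and tends to $-\infty$ along $A_1$. For small $\varepsilon>0$, we have $\chi_s+\ddc(u_2+\varepsilon\rho)\in\Gamma_n(\omega)$ on $U_2\setminus A_1$. Choose $C$ so that $u_2+\varepsilon\rho>u_1-C+1$ on $\overline{U}_2\cap\partial U_1$. The regularized maximum of $u_2+\varepsilon\rho$ and $u_1-C$ is then a smooth function on $U_2$. It agrees with $u_1-C$ on $U_2\cap U_1'$ for a small neighborhood $U_1'$ of $A_1$, so it extends to $U_2\cup U_1'$.

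\eqref{extend2} The case $k=n$ is trivial. Let $k<n$. Let $\rho$ be obtained, by a partition of unity, from the sums of the squared moduli of local generators of the ideal of $W$ in $X$. At the points of $W$ we have $\ddc\rho\geq 0$, and at the smooth points the kernel of $\ddc\rho$ is the tangent space of $W$. By Lemma \ref{cone_lem} \eqref{cone5}, the open subsets of $W$ on which $\chi_s+\ddc(w+C\rho)\in\Gamma_n(\omega)$ increase with $C$ and cover $W$. Hence this condition holds on all of $W$ for some $C$, and then it holds near $W$.
\end{proof}

\section{Perturbing classes}\label{perturb_section}

We keep $(M,\omega)$, $\chi$ and $K$. Fix $s_0>0$ such that $\chi_{s_0}>\cot(\theta/n)\cdot\omega$ on $K$. Then every $n$-dimensional compact submanifold $X\subset K$ is $s_0$-positive. The following proposition allows us to decrease $s$ in steps of a fixed size.

\begin{proposition}\label{step_prop}
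For $0\leq k\leq n$ and $v>0$, there exist $D,\delta\in\R_{>0}$ with the following property. Let $X\subset K$ be an $n$-dimensional compact submanifold which satisfies $(\mathrm{N}_D)$ and is $s$-positive, where $s\in(0,s_0]$. Then every subvariety $W\subset X$ with $\dim W\leq k$ and $\vol(W)\leq v$ is $(s-\delta)$-positive.
\end{proposition}

\begin{proof}
We use induction on $k$. The case $k=0$ is clear. Let $k\geq 1$.

\smallskip
\noindent\emph{Step 1: the constants.} By Theorem \ref{cycle_thm}, only finitely many pairs $(p_W,\vol(W))$ arise from $k$-dimensional subvarieties $W\subset K$ with $\vol(W)\leq v$. Hence there is $\delta_1\in(0,1]$ such that
\begin{equation}\label{margin_eq}
p_W(s)+b_k\vol(W)>3\delta_1p'_W(s)\qquad(0\leq s\leq s_0)
\end{equation}
for every such $W$ for which the left hand side is positive on $[0,s_0]$.

Take the finitely many models given by Lemma \ref{model_lem}. Let $c>0$ be such that Proposition \ref{glue_prop} holds for all of them, with $\delta_1$ in place of $\delta$. Choose $A$ such that $\mu^*\chi_{s_0+a}+\gamma\leq A\gamma$ on the compact set $g^{-1}(B_0)$ of each model. By Lemmas \ref{lelong_lem} and \ref{uniform_lem} \eqref{uniform1}, there is $v_1\geq v$ with the following property:
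\begin{itemize}
\item[$(*)$] If $Y$ is a good fiber and $A\gamma+\ddc\varphi\geq 0$ on $Y$, then $\mu(E\cup E_c(\varphi))$ is contained in a finite union of subvarieties of $\mu(Y)$ of dimension less than $k$ and volume at most $v_1$.
\end{itemize}
Let $D_2,\delta_2$ be given by the induction hypothesis for $k-1$ and $v_1$. We set
\[
D:=\max\{v,D_2\},\qquad\delta:=\min\{\delta_1,\delta_2\}.
\]

Let $X$, $s$, $W$ be as in the statement. We may assume that $\dim W=k$, and we write $W=\mu(Y)$ for a good fiber $Y$. The inequality \eqref{margin_eq} holds for $W$. Indeed, if $k<n$, then $p_W>0$ on $[0,s_0]$ by $(\mathrm{N}_D)$. If $k=n$, then $p_W\geq 0$ there and $b_n>0$. In both cases $p_W(s)>0$, because $s>0$.

\smallskip
\noindent\emph{Step 2: a weak subsolution on $Y$.} Take $\chi'=\chi_s+\ddc\varphi_0\in\Gamma_n(\omega)$ on $X$, and let $R>0$ be an upper bound for its eigenvalues. For $\zeta>0$, consider the forms
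\[
\eta:=\mu^*\omega+\zeta\gamma,\qquad\chi'':=\mu^*\chi'+R\zeta\gamma
\]
on $Y$. They are the restrictions to the graph of $\mu|_Y$ of the forms $\omega+\zeta\gamma$ and $\chi'+R\zeta\gamma$ on $X\times Y$. By the min-max principle, the eigenvalues of $\chi''$ with respect to $\eta$ dominate the $k$ smallest eigenvalues of $\chi'$. Thus $\chi''\in\Gamma_k(\eta)$.

As $\zeta\to 0$, the integrals over $Y$ of $P_k(\chi'',\eta)$, $\eta^k$ and $kP_{k-1}(\chi'',\eta)\wedge\eta$ tend to $p_W(s)$, $\vol(W)$ and $p_W'(s)$, respectively. Fix a small $\zeta$ with $(R+a)\zeta\leq\delta_1$. By \eqref{margin_eq} and Proposition \ref{morse_prop}, the class of $\chi''+(a-3\delta_1)\eta$ contains a current which lies weakly in $\hG_k(\eta)$. Set
\[
\xi:=\mu^*\chi_{s-\delta+a-2\delta_1}.
\]
We absorb $\mu^*\varphi_0$ into the potential and add a semipositive form. This gives a function $\varphi$ such that $\xi+\delta_1\gamma+\ddc\varphi$ lies weakly in $\hG_k(\eta)$. In particular, $A\gamma+\ddc\varphi\geq 0$.

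\smallskip
\noindent\emph{Step 3: gluing.} By $(*)$, the induction hypothesis and Lemma \ref{extend_lem} \eqref{extend1}, there is a smooth function $u$ on a neighborhood of $\mu(E\cup E_c(\varphi))$ in $X$ with $\chi_{s-\delta}+\ddc u\in\Gamma_n(\omega)$. Note that
\[
\xi+2\delta_1\mu^*\omega=\mu^*\chi_{s-\delta}+a\mu^*\omega.
\]
By Lemma \ref{cone_lem} \eqref{cone5}, the function $\mu^*u$ satisfies the second assumption of Proposition \ref{glue_prop}. Let $w$ be the function given by that proposition. After adding a constant, we have $w=\mu^*u$ near $E$. Hence $w$ descends to a function on $W$ which is smooth on $W\setminus\mu(E)$ and equals $u$ near $\mu(E)$. By a partition of unity, it extends to a smooth function on $X$ which equals $u$ on a neighborhood of $\mu(E)$ in $X$. On $W\setminus\mu(E)$ we have $\chi_{s-\delta}+\ddc w\in\Gamma_k(\omega)$. By Lemma \ref{extend_lem} \eqref{extend2}, the subvariety $W$ is $(s-\delta)$-positive.
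\end{proof}

\begin{thm}\label{test_thm}
For every $v>0$, there exist $D,\delta\in\R_{>0}$ such that, for every $n$-dimensional compact submanifold $X\subset K$ with $\vol(X)\leq v$, the following are equivalent:
\begin{enumerate}
\item the equation \eqref{dhym} is solvable on $X$;
\item $X$ satisfies $(\mathrm{N}_D)$;
\item $X$ satisfies $(\mathrm{N}_\infty)$, and $p_V(0)\geq\delta^{\dim V}\vol(V)$ for every subvariety $V\subsetneq X$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $D$ and $2\delta$ be the constants of Proposition \ref{step_prop} for $k=n$. We may assume that $\delta\leq s_0$.

Suppose that $\chi'=\chi+\ddc\varphi$ solves \eqref{dhym}. The total angle $Q$ becomes smaller than $\theta$ when we restrict $\chi'$ to a proper subspace or add a positive multiple of $\omega$. By \eqref{angle_eq}, the manifold $X$ satisfies $(\mathrm{N}_\infty)$. Hence (1) implies (2). Clearly (3) implies (2).

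Assume (2). Starting from $s=s_0$, we apply Proposition \ref{step_prop} repeatedly to $W=X$. It follows that $X$ is $s$-positive for all $s\geq 0$. One more application, with $s=\delta$, gives a form
\[
\chi'=\chi-\delta\omega+\ddc u\in\Gamma_n(\omega)
\]
on $X$. As $p_X(0)=0$, we can apply Corollary \ref{chen_cor} to $\chi'+\delta\omega$ with $f=0$. We get a form in the class $[\chi]$ with $\sin(\theta-Q)=0$ and $0<Q<\pi$. So $Q=\theta$, and (1) holds. In particular, $X$ satisfies $(\mathrm{N}_\infty)$. For a subvariety $V$ of dimension $k<n$, Lemma \ref{cone_lem} \eqref{cone3} and \eqref{cone5} give
\[
p_V(0)=\sum_{j=0}^k\binom{k}{j}\delta^{k-j}\int_VP_j(\chi',\omega)\wedge\omega^{k-j}\geq\delta^k\vol(V).
\]
This proves (3).
\end{proof}

Taking $M=K=X$, we see again that the solvability of \eqref{dhym} depends only on $\theta$, $[\chi]$ and $[\omega]$. For line bundles, the bound $D$ can be chosen to depend on numerical data only.

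\begin{corollary}\label{degree_cor}
Fix $n\geq 2$, $\theta\in(0,\pi)$ and positive integers $m$, $v$. There exists $D\in\R_{>0}$ with the following property. Let $X$ be an $n$-dimensional projective manifold, and let $H$, $L$ be line bundles such that $mH+L$ and $mH-L$ are very ample and $(H^n)\leq v$. Then \eqref{dhym} is solvable for $[\omega]=c_1(H)$ and $[\chi]=c_1(L)$ if and only if $X$ satisfies $(\mathrm{N}_D)$.
\end{corollary}

\begin{proof}
Each of the line bundles $mH\pm L$ embeds $X$ into $\pr^{2n+1}$. Let $\omega_1$, $\omega_2$ be the pullbacks of the Fubini--Study form to $M:=\pr^{2n+1}\times\pr^{2n+1}$. Apply Theorem \ref{test_thm} with $K=M$, $\omega=(\omega_1+\omega_2)/(2m)$ and $\chi=(\omega_1-\omega_2)/2$.
\end{proof}

\begin{corollary}\label{analytic_cor}
Let $(M,\omega)$ be a connected K\"ahler manifold and let $\chi$ be a closed real $(1,1)$-form on $M$. Let $\pi\colon M\to S$ be a proper surjective holomorphic map with connected fibers onto a complex manifold, with $\dim M-\dim S=n$. Let $S^\circ$ be the set of regular values, and let $\Sigma\subset S^\circ$ be the set of $t$ such that \eqref{dhym} has no solution on $X_t:=\pi^{-1}(t)$. Then the closure $\overline{\Sigma}$ is an analytic subset of $S$, and $\Sigma=\overline{\Sigma}\cap S^\circ$.
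\end{corollary}

\begin{proof}
The complement of $S^\circ$ is a proper analytic subset, so $S^\circ$ is connected. Hence $p_{X_t}$ and $\vol(X_t)$ do not depend on $t\in S^\circ$. We may assume that $p_{X_t}$ satisfies the first condition in $(\mathrm{N}_D)$, since otherwise $\Sigma=S^\circ$.

Let $S_1\Subset S$ be an open set, and take $D$ from Theorem \ref{test_thm} for $K=\pi^{-1}(\overline{S}_1)$. Call a nonzero effective $k$-cycle $V$, where $0<k<n$, \emph{bad} if $\vol(V)\leq D$ and $p_V(s)\leq 0$ for some $s\geq 0$. A bad cycle has a bad irreducible component. So a point $t\in S_1\cap S^\circ$ belongs to $\Sigma$ exactly when $X_t$ contains a bad cycle.

By Theorem \ref{cycle_thm}, the pairs $(t,V)$ with $V$ bad and supported in $\pi^{-1}(t)$ form a closed analytic subset of $S\times\sC_k(M)$, which is proper over $S$. By Remmert's theorem, the union $A$ of their images for $0<k<n$ is analytic. We have $\Sigma\cap S_1=A\cap S^\circ\cap S_1$. Thus, on $S_1$, the set $\overline{\Sigma}$ is the union of the components of $A$ which meet $S^\circ$. Both assertions follow.
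\end{proof}

\begin{example}
The set $\Sigma$ can be nonempty and proper. Let $X_t$ be the blowup of $\pr^2$ at three distinct points. Let $\ell$ be the pullback of a line and let $e$ be the sum of the exceptional curves. Take $H=4\ell-e$, $L=5\ell-2e$ and $\theta=\pi/2$. Then $H$ is always ample and $(H^2)=(L^2)=13$. The equation \eqref{dhym} says that $\chi+\ddc\varphi$ is a K\"ahler form with the same volume form as $\omega$. By Yau's theorem, it is solvable if and only if $L$ is ample, that is, if and only if the three points are not collinear.
\end{example}

\begin{proof}[Proof of Theorem \ref{mainthm}]
A subset of $S$ is Zariski closed if its preimage under a proper surjective morphism is, and the question is Zariski local. So we may assume that $S$ is smooth, irreducible and affine. Then $H$ is a positive real combination of very ample line bundles $H_1,\dots,H_l$ on $\sX$. Let $\overline{S}$ be a smooth projective compactification of $S$. Using the $H_i$, embed $\sX$ into $\overline{S}\times\pr^{N_1}\times\dots\times\pr^{N_l}$. On the closure of the image, a positive combination of the hyperplane classes and an ample class of $\overline{S}$ is ample, and it restricts to $c_1(H_t)$ on each $X_t$.

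Resolve the closure by blowups with centers over $\overline{S}\setminus S$. We get a projective manifold $M$ and a morphism $\pi\colon M\to\overline{S}$ with connected fibers such that $\pi^{-1}(S)=\sX$. After subtracting a small exceptional divisor, we obtain a K\"ahler form $\omega$ on $M$ with $[\omega|_{X_t}]=c_1(H_t)$ for all $t\in S$. Since $M$ is smooth, $L$ extends to an $\R$-line bundle on $M$. Let $\chi$ represent its first Chern class. By Corollary \ref{analytic_cor}, the set of $t\in S$ for which \eqref{dhym} has no solution is the intersection of $S$ with a closed analytic subset of $\overline{S}$. This subset is algebraic by Chow's theorem.
\end{proof}

\end{document}
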